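\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Parameter free likelihood clustering\\ at the exact recovery threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giada and Marsili proposed to cluster $N$ objects with $D$ features by
maximizing a likelihood built from Pearson's coefficients. We show that
this likelihood splits every sufficiently large cluster, and we replace
it by a corrected score, which also has no adjustable parameter. For
$D\gg\log N$, the maximum of the new score is exactly the true cluster
structure, with probability tending to one, as soon as every cluster has
$Dn_sg_s^4/(1+n_sg_s^2)\ge(4+\eps)\log(N^2/m)$. Here $n_s$ and $g_s$ are
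the size and the coupling of cluster $s$, and $m\ge\log\log N$ is the
smallest size. The number of clusters, the sizes and the couplings are
unknown and otherwise arbitrary. With $4-\eps$ in place of $4+\eps$ no
method has such a guarantee, even if it is told the couplings and the
number of clusters. For polynomially many clusters this threshold was
known, to our knowledge, only up to a constant factor.
\end{abstract}

\noindent Keywords: Data clustering; Maximum likelihood; Exact recovery

\section{Introduction}

Returns of financial assets and expression profiles of genes are
commonly sorted into groups according to their correlations. One rarely
knows how many groups there are, how large they are or how tightly they
are bound. It is therefore useful to know how much data is needed to
find the groups, and whether ignorance of these quantities increases
that amount.

Giada and Marsili \cite{GM01,GM02}, starting from a model of Noh
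\cite{Noh}, derived a log-likelihood $\mathcal L_c$ which compares
structures with different numbers $K$ of clusters and needs no tuning.
Their evidence for the method is numerical. Later work gave faster ways
of maximizing $\mathcal L_c$ \cite{HGW,YG}. We know of no theorem saying
when its maximum is the structure that generated the data.

Rigorous results exist for other methods. Bunea {\em et al.}
\cite{Bunea} found the signal needed for exact recovery in block
covariance models, up to a constant factor. Even, Giraud and Verzelen
\cite{EGV} did the same for Gaussian mixtures with any known number of
balanced clusters. The sharp constant was found by Ndaoud \cite{Ndaoud}
for $K=2$, and by Chen and Yang \cite{CY} for
$K\le c\log N/\log\log N$ equal clusters. The semidefinite program of
Ref.~\cite{CY} needs either $K$ or a suitably tuned penalty. A recent
preprint \cite{partial} gives sharp exponents for a related quantity,
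the fraction of misclassified objects, with growing $K$.

Here we find the sharp threshold in the model of Ref.~\cite{GM02} for
every $K$ from $2$ up to order $N/\log\log N$, and we show that one
parameter free score attains it throughout this range. Section 2 defines
the score and states the results. Sections 3 and 4 prove them, and
Section 5 compares them with earlier work.

\section{Corrected maximum likelihood data clustering}

The objects $1,\dots,N$ are divided into true clusters $A_1,\dots,A_K$
of sizes $n_s$. Object $i\in A_s$ has the feature vector
\begin{equation}\label{model}
x_i=g_s\eta_s+\sqrt{1-g_s^2}\,\epsilon_i ,\qquad 0<g_s\le1,
\end{equation}
where the $\eta_s$ and $\epsilon_i$ are independent standard Gaussian
vectors. Subtracting the mean of each vector leaves the same model in
dimension $d=D-1$, so we work in $\mathbb R^d$. With
$y_i=\sqrt d\,x_i/|x_i|$, Pearson's coefficients are
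$C_{i,j}=y_i\cdot y_j/d$. For a set $B$ of $b$ objects put
\[
M_B=\sum_{i\in B}y_i,\qquad
z_B=\frac{|M_B|^2}{bd}-1=\frac1b\sum_{i,j\in B}C_{i,j}-1 .
\]
The log-likelihood $\mathcal L_c$ of Ref.~\cite{GM02} is the sum, over
the clusters of a structure, of
\[
\ell(B)=-\tfrac12\log(1+z_B)-\tfrac{b-1}2\log\sigma_B^2,\qquad
\sigma_B^2=1-\frac{z_B}{b-1},
\]
with $\ell=0$ for singletons. Here $1-\sigma_B^2$ is the fitted value of
$g^2$. This function cannot keep a large cluster together.

\begin{proposition}\label{split}
For any data set, let $A$ be a set of $n\ge3$ objects with
$0<\sigma_A^2\le1$ and
\[
(n-3)\,\sigma_A^2>2\pi d\,\log(en^2/\sigma_A^2).
\]
Then some division of $A$ into two parts increases $\mathcal L_c$.
\end{proposition}

\begin{proof}
Let $e_i=(y_i-M_A/n)/\sqrt d$ and $S_A=\sum|e_i|^2=(n-1)\sigma_A^2$.
Since $|e_i|\le2$, we have $\sum|e_i|\ge S_A/2$. Averaging over
directions gives a unit vector $h$ with
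$\sum|h\cdot e_i|\ge\sqrt{2/\pi d}\,\sum|e_i|$. Divide $A$ into $J$ and
$R$ by the sign of $h\cdot e_i$. As $\sum e_i=0$, we get
$|\sum_Je_i|\ge S_A/\sqrt{8\pi d}$. The sums of squares within the parts
then satisfy
\[
S_J+S_R=S_A-\frac{n}{|J||R|}\Big|\sum_Je_i\Big|^2
\le S_A\Big(1-\frac{S_A}{2\pi dn}\Big).
\]
By concavity of the logarithm,
$2\ell(J)+2\ell(R)\ge-2\log n-(n-2)\log\frac{S_J+S_R}{n-2}$. This remains
true if $\ell$ is set to zero when $z<0$. Also
$2\ell(A)\le-(n-1)\log\sigma_A^2$. The difference is at least
$(n-3)\sigma_A^2/(2\pi d)-\log(en^2/\sigma_A^2)$.
\end{proof}

Let $\psi(z)=z-\log(1+z)$ for $z\ge0$, and $\psi(z)=0$ for $z<0$. We
give a structure $\mathcal S$ the score
\begin{equation}\label{score}
\mathcal F(\mathcal S)=\sum_{B\in\mathcal S}\Phi(B),\qquad
\Phi(B)=G(B)+2b\log b,\qquad G(B)=\frac d2\,\psi(z_B).
\end{equation}
For $z_B\ge0$, the term $G$ is $d\,\ell$ with $\log\sigma_B^2$ expanded to
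first order in the fitted $g^2$. The term $b\log b$ is the entropy term
of the classification likelihood \cite{Symons}, taken here with twice its
usual weight. We call a set {\em admissible} if it has at least
$m_0=\log\log N$ objects, and a structure admissible if all its clusters
are. The signal of a true cluster is
\begin{equation}\label{signal}
a_s=\frac{d\,n_sg_s^4}{1+n_sg_s^2}.
\end{equation}

\begin{theorem}\label{upper}
Fix $\eps>0$ and let $N\to\infty$ with $D/\log N\to\infty$. Suppose that
$m=\min_sn_s\ge m_0$ and
\begin{equation}\label{cond}
a_s\ge(4+\eps)\log(N^2/m)\qquad\text{for all }s.
\end{equation}
With probability tending to one, the true structure is the unique maximum
of $\mathcal F$ among all admissible structures.
\end{theorem}

\begin{theorem}\label{lower}
Fix $0<\eps\le1$. Let $K\ge2$, $n=N/K\to\infty$ and $D/\log N\to\infty$.
Let all clusters have the same coupling $g$, with
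\[
\frac{d\,ng^4}{1+ng^2}\le(4-\eps)\log(N^2/n).
\]
For every method, even one which knows $K$, $g$ and the vectors $x_i$,
there is a structure with $K$ clusters of sizes $(1+o(1))n$ which it
recovers with probability tending to zero.
\end{theorem}

Three features of these results may be noted.
\begin{itemize}
\item $\mathcal F$ depends only on $D$ and Pearson's coefficients. It
does not use $K$, $m$, $\eps$ or the couplings.
\item No balance is assumed. Clusters of size $\log\log N$ may coexist
with clusters of size $N/2$, and vanishing couplings with $g_s=1$.
\item For nearly equal clusters the threshold is $a=4\log(NK)$, and to
first order nothing is lost by not knowing $K$ and $g$.
\end{itemize}

\section{Data clustering above the threshold}

We prove Theorem \ref{upper} by giving each object a price $\pi_i$.
Writing $\pi(B)=\sum_{i\in B}\pi_i$, we shall show that
\begin{equation}\label{cert}
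\Phi(A_s)=\pi(A_s)\ \text{ for all }s,\qquad
\Phi(B)<\pi(B)\ \text{ for every other admissible }B.
\end{equation}
The theorem follows by summing over the clusters of a structure. Dual
certificates are a standard tool for convex relaxations of clustering
\cite{ABH,Awasthi,CY}. Ours is one for the set partitioning formulation
\cite{Rao}. After constructing the prices we verify \eqref{cert} for
three kinds of sets: suitable subsets of one cluster, such subsets with
a few foreign objects added, and all the rest.

\paragraph{Conventions.}
Put $L=\log N$ and $\chi=\sqrt{L/d}\to0$. The letters $C,c>0$ and the
symbol $O$ denote absolute constants. We fix four further constants
$\delta$, $1/Z$, $\delta_1$, $\delta_2$ in this order, each sufficiently
small given $\eps$ and the preceding ones, and then let $N\to\infty$. All
$o(\cdot)$ terms are uniform over clusters and sets. Each lemma holds
with probability $1-o(1)$ for all its sets at once, and we work on the
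intersection of these events. The sets $B,J,R,F$ have sizes $b,j,r,k$.

The function $\psi$ is convex and nondecreasing, and
\begin{equation}\label{legendre}
\psi(z)=\max_{0\le\theta<1}[\theta z-\psi^*(\theta)],\qquad
\psi^*(\theta)=-\theta-\log(1-\theta),
\end{equation}
with the maximum at $\theta=\psi'(z)$. For $z>0$ we have
$\psi'=z/(1+z)$ and $z\psi'/2\le\psi<z\psi'\le\min(z,z^2)$. Both $\psi'$
and $\sqrt\psi$ are concave on $[0,\infty)$, hence subadditive. It
follows that, for $e\ge0$,
\begin{equation}\label{psi}
\psi'^2\le2\psi,\qquad z\le2\psi+\sqrt{2\psi},\qquad
\psi(z+e)\le\psi(z)+\psi'(z)e+\psi(e).
\end{equation}

\paragraph{The noise.}
With probability $1-o(1)$, all the norms $|\eta_s|$ and $|x_i|$ are
within $3\sqrt L$ of $\sqrt d$. Vectors from different clusters are
independent and isotropic, and two such vectors have $|\cos|>3\chi$ with
probability at most $2N^{-9/2}$. We may thus assume $|\cos|\le3\chi$ for
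any two of the vectors $\eta_s$, $M_{A_s}$, $y_i$ which come from
different clusters.

On this event $y_i=\sqrt d\,x_i/\max(|x_i|,\sqrt d-3\sqrt L)$. In all
probability estimates below we use this truncated expression and
condition on the $\eta_s$. The expression is the projection of
$x_i/(1-3\chi)$ on a ball, so it is $\sqrt\tau$-Lipschitz in
$\epsilon_i$, where $\tau=(1-3\chi)^{-2}$. For $i\in A_s$ write
$y_i=\mu_s+\xi_i$ with $\E\xi_i=0$. The $\xi_i$ are independent, and
Gaussian concentration \cite{BLM} gives
\begin{equation}\label{subg}
\E e^{h\cdot\xi_i}\le e^{\tau|h|^2/2}\qquad\text{for all }h .
\end{equation}
By symmetry $\mu_s$ is parallel to $\eta_s$. We have
$\E(|x_i|-\sqrt d)^2=O(L)$ and $dg_s^2\ge a_s\ge1$. The Cauchy--Schwarz
inequality, applied to the component of $y_i-x_i$ along $\eta_s$, then
gives $|\mu_s-g_s\eta_s|=O(\chi g_s\sqrt d)$. Put
\[
\zeta_s=n_s|\mu_s|^2/d,\qquad t_s=\psi'(\zeta_s),
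\]
and redefine $a_s=t_s|\mu_s|^2$. This changes $a_s$ by a factor
$1+o(1)$, so \eqref{cond} still holds with a smaller $\eps\le1$. Omitting
the index $s$,
\begin{equation}\label{basic}
a\ge(4+\eps)L,\qquad na=d\zeta t\ge d\psi(\zeta),\qquad \chi=o(t).
\end{equation}
The last relation holds because $\zeta^2\ge\zeta t\ge4n\chi^2$. We call a
cluster {\em strong} if $\zeta>Z$ and {\em weak} otherwise.

Let $\Xi_B=\sum_B\xi_i$, $\mu_B=M_B-\Xi_B$ and
$U_B=\sum_{i\ne i'\in B}\xi_i\cdot\xi_{i'}$. Let $X$ be a linear
combination of the $\xi_i$ whose squared coefficients sum to one, let $h$
be independent of $X$, and let $H\ge L$. With probability $1-Ce^{-H}$,
\begin{equation}\label{tails}
\begin{gathered}
|h\cdot X|\le|h|\sqrt{2\tau H},\qquad |U_B|\le Cb(\sqrt{dH}+H),\\
|X|^2\le d+2\tau(\sqrt{dH}+H)+C\sqrt{dL}.
\end{gathered}
\end{equation}
The first bound is Chernoff's. For the second, $U_B$ is the average of
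$4\,\Xi_J\cdot\Xi_{B\setminus J}$ over all $J\subset B$. Jensen's
inequality and \eqref{subg} therefore give
$\E e^{\theta U_B}\le(1-4\theta^2\tau^2b^2)^{-d/2}$, which implies the
bound. The third follows from the inequality of Ref.~\cite{HKZ}, by which
a vector satisfying \eqref{subg} has
$|X|^2\le\tau(d+2\sqrt{dH}+2H)$ with probability at least $1-e^{-H}$.

For a union bound over all subsets $J$ of true clusters it suffices to
take
\[
H=H_J:=\log\tbinom nj+3L\le n+3L=o(na).
\]
For all sets $B$, together with all their divisions into two parts,
$H=4bL$ suffices.

\paragraph{One cluster.}
For a true cluster $A$ and $J\subset A$, put $R=A\setminus J$, $f=j/n$,
$\bar y=M_A/n$, and
\begin{gather*}
E_J=M_J-j\bar y=-E_R,\qquad W_J=|E_J|^2/j-(1-f)d,\\
w=t\bar y,\qquad w^J=tM_R/n,\qquad v_i=w\cdot(y_i-\bar y).
\end{gather*}
Thus $v(J)=\sum_Jv_i=t\,\bar y\cdot E_J$, the vector $w^J$ is independent
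of the objects in $J$, and
\begin{equation}\label{zJ}
dz_J=fdz_A+2\bar y\cdot E_J+W_J .
\end{equation}

\begin{lemma}\label{one}
For all true clusters $A$ and nonempty $J\subset A$:
\begin{enumerate}
\item[i)] $z_J=f\zeta+o(\zeta)$;
\item[ii)] $W_J\le(1-f)[2\tau(\sqrt{dH_J}+H_J)+C\sqrt{dL}]$;
\item[iii)] $|w|^2=(1+o(1))a$ and $|w-w^J|^2\le2fa$;
\item[iv)] $v(J)=w^J\cdot\Xi_J+o(ja)$, $|v_i|\le Ca$ and
$\sum_A|v_i|=o(na)$;
\item[v)] if $A$ is strong, $v_i=\mu\cdot\xi_i+O(Z^{-1/2}a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H_J=o(d\min(\zeta,\zeta^2))$. By \eqref{tails}, both
$\mu\cdot\Xi_J$ and $U_J/j$ are $o(d\zeta)$. Since $|y_i|^2=d$,
\[
dz_J=(j-1)|\mu|^2+2(1-1/j)\,\mu\cdot\Xi_J+U_J/j ,
\]
which gives i). For ii), apply \eqref{tails} to $E_J=\Xi_J-f\Xi_A$, whose
squared coefficients sum to $j(1-f)$. For iii), use
$|tM_J/n|^2=fa(1+z_J)/(1+\zeta)$. Next,
\[
n\,\bar y\cdot E_J=M_R\cdot\Xi_J+j[(n-1)|\mu|^2-dz_A]+j\mu\cdot\Xi_R
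+2(j-1)\mu\cdot\Xi_J+U_J .
\]
Every term after the first is $o(jd\zeta)$, which proves the first claim
of iv). The other two follow from $|w^J\cdot\Xi_J|\le C\sqrt{ajH_J}$,
with $J=\{i\}$ and with $J=\{i:v_i>0\}$, since $v(A)=0$. Finally
$|\Xi_A/n|^2\le Cd/n=C|\mu|^2/\zeta$. In a strong cluster this gives
$|w^{\{i\}}-\mu|\le C\sqrt{a/Z}$, and v) follows from iv) and
\eqref{tails}.
\end{proof}

An arbitrary set $B$ has {\em cells} $J_s=B\cap A_s$. Put $f_s=j_s/n_s$,
$\nu_s=j_s/b$ and $a(B)=\sum_sj_sa_s$. By \eqref{basic},
$\chi|\mu_s|^2=o(a_s)$, and so
\begin{equation}\label{orth}
h\cdot h'=o(\sqrt{a_sa_{s'}})\qquad\text{for }h\in\{\mu_s,w_s\},\
h'\in\{\mu_{s'},w_{s'}\},\ s\ne s'.
\end{equation}
Hence $|\mu_B|^2/b=d\sum\nu_sf_s\zeta_s+o(a(B))$. By \eqref{tails} with
$H=4bL\le a(B)$, we have $dz_B\le2|\mu_B|^2/b+C(\sqrt{dH}+H)$. Convexity
and \eqref{basic} give $d\psi(\sum\nu_sf_s\zeta_s)\le a(B)$. Using the
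subadditivity of $\sqrt\psi$ and then \eqref{psi}, we obtain for all $B$
\begin{equation}\label{crude}
G(B)\le Ca(B),\qquad dz_B\le C\big(\sqrt{d\,a(B)}+a(B)\big).
\end{equation}

\paragraph{The prices.}
Let $p=G(A)/n$, so that $p/a=(1+o(1))\psi(\zeta)/(2\zeta t)$. In a strong
cluster $p/a=\frac12+O(Z^{-1/2})$. In a weak cluster
$\frac14-o(1)\le p/a\le\frac12-3\delta_1$, by the choice of $\delta_1$.
For $i\in A$ set
\[
\pi_i=2\log n+u_i,\qquad
u_i=\begin{cases}p+v_i,&A\text{ strong},\\
\min\{p',\,(\tfrac12-\delta_1)a+v_i\},&A\text{ weak},\end{cases}
\]
where $p'$ is chosen so that $u(A)=np$. For
$p'\le(\frac12-\delta_1)a$ we have $p'-|v_i|\le u_i\le p'$. By Lemma
\ref{one} iv) there is thus a solution with $p\le p'\le p+o(a)$. We have
$\pi(A)=\Phi(A)$ and $|u_i|\le Ca$.

Let $\beta\to0$ so slowly that $1/m$, $1/L$ and the $o(1)$ factors in
Lemma \ref{one} and \eqref{orth} are all $o(\beta)$. A subset of a weak
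cluster is {\em heavy} if $f>\beta$ and {\em light} otherwise. A subset
of a strong cluster is called strong.

\begin{lemma}\label{price}
If $J$ is heavy, $u(J)\ge jp-o(ja)$. Otherwise
$u(J)\ge\sum_J(\kappa_i+\omega_i\cdot\xi_i)$, where
$(\kappa_i,\omega_i)=((\frac12-CZ^{-1/2})a,\mu)$ if $J$ is strong, and
each pair is one of
\[
\big((\tfrac14-\delta_1)a,\ 0\big),\qquad
\big((\tfrac12-2\delta_1)a,\ w^J\big)
\]
if $J$ is light. All three pairs satisfy
\begin{equation}\label{quarter}
\kappa_i-\tau|\omega_i|^2/4\ge(\tfrac14-CZ^{-1/2})a .
\end{equation}
\end{lemma}

\begin{proof}
The heavy and strong cases follow from Lemma \ref{one} iv) and v). For
light $J$, let $J'\subset J$ be the set where $u_i<p'$. The vector
$w^{J'}-w^J$ is independent of $\Xi_{J'}$ and has norm at most
$\sqrt{2\beta a}$. By \eqref{tails} with $H=4jL$ and Lemma \ref{one} iv),
$v(J')=w^J\cdot\Xi_{J'}+o(ja)$. This gives the bound on $u(J)$.
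Eq.~\eqref{quarter} follows from Lemma \ref{one} iii) and
$\delta_1\le Z^{-1/2}$.
\end{proof}

The next lemma shows where the constant 4 comes from. Put
$\eps'=\eps/100$.

\begin{lemma}\label{single}
For all $i\in A_s$ and $s'\ne s$, we have $|w_{s'}\cdot y_i|\le2a_{s'}$
and
\[
\pi_i\ge w_{s'}\cdot y_i-a_{s'}/2+2\log n_{s'}+\eps'(a_s+a_{s'}).
\]
\end{lemma}

\begin{proof}
The first claim follows from $|\cos|\le3\chi$ and $a_{s'}\ge4L$. Suppose
the second fails. By Lemma \ref{price} with $J=\{i\}$ and \eqref{orth},
one of at most two pairs $(\kappa,\omega)$ satisfies
\[
(w_{s'}-\omega)\cdot\xi_i\ge\kappa+a_{s'}/2+2\log(n_s/n_{s'})
-(\eps'+o(1))(a_s+a_{s'})
\]
and $|w_{s'}-\omega|^2\le a_{s'}+|\omega|^2+o(a_s+a_{s'})$. Neither this
norm bound nor \eqref{quarter} involves $\xi_i$. Condition on the other
objects and apply \eqref{subg} with $h=(w_{s'}-\omega)/2$. The
probability is at most
\[
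\frac{n_{s'}}{n_s}\,e^{-(1/8-2\eps')(a_s+a_{s'})}
\le\frac{n_{s'}}{n_s}\,(N^2/m)^{-1-\eps/20}.
\]
The sum of $n_{s'}/n_s$ over all $i$ and $s'$ is at most $NK\le N^2/m$.
\end{proof}

\paragraph{Subsets of one cluster.}
Call $J\subset A$ a {\em core} if $A$ is weak and $f\ge1-\delta_2$, or if
$A$ is strong and $j\ge m_0/2$. In these two cases put, respectively,
\[
\Delta_J=\delta_1ra,\qquad \Delta_J=(1-f)\,[\,d\min(1,f\zeta)+H_J\,].
\]
A strong core has $H_J\le(j+3)L\le j|\mu|^2/4$. Since
$\sqrt{2x}\le0.9x+0.483$ on $[0,\frac14]$, Lemma \ref{one} v) and
\eqref{tails} give for such a core
\begin{equation}\label{lin}
|\bar y\cdot E_J|\le|\mu|\sqrt{2jH_J}+CZ^{-1/2}j|\mu|^2
\le0.9H_J+0.49\,j|\mu|^2 .
\end{equation}

\begin{lemma}\label{core}
Every core satisfies $\pi(J)-\Phi(J)\ge c\Delta_J$.
\end{lemma}

\begin{proof}
Put $\theta=\psi'(z_J)$ and $H=H_J$. Let $A$ be weak. Then
$\theta=(1+O(\delta_2))t$, and $tW_J\le o(ra)$ by Lemma \ref{one} ii).
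Convexity and \eqref{zJ} give
\[
G(A)-G(J)\ge\tfrac\theta2[(1-f)dz_A+2\bar y\cdot E_R-W_J]
\ge(\tfrac12-C\delta_2)ra+v(R).
\]
On the other hand $u(R)\le(\frac12-\delta_1)ra+v(R)$. Therefore
\[
\pi(J)-\Phi(J)\ge G(A)-G(J)-u(R)\ge\delta_1ra/2 .
\]

Now let $A$ be strong. By \eqref{legendre} and \eqref{zJ},
\begin{equation}\label{gap}
\begin{split}
\pi(J)-\Phi(J)={}&2j\log\tfrac1f
+\tfrac d2\big[(1-\theta)fz_A+\psi^*(\theta)-f\log(1+z_A)\big]\\
&-(\theta-t)\,\bar y\cdot E_J-\theta W_J/2 .
\end{split}
\end{equation}
By \eqref{legendre} again,
$(1-\theta)x+\psi^*(\theta)\ge\log(1+x)$ for $x\ge0$. Put $f_0=e^{-100}$.

Suppose $f\ge f_0$. The bracket in \eqref{gap} is at least
$(1-f)\log(1+z_A)+\log f$, hence at least $(1-f)(\log Z-C)$. We have
$|\theta-t|\le C/\zeta$ and $|\bar y\cdot E_J|=|v(R)|/t\le Cr|\mu|^2$, so
their product is at most $C(1-f)d$. By Lemma \ref{one} ii),
\[
\theta W_J/2\le(1-f)[(1+f_0/4)H+Cd].
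\]
The bound $\log\binom nj\le j\log\frac1f+r\log\frac1{1-f}$, together with
$r\log\frac1{1-f}\le j$ and $1-f\le\log\frac1f$, gives
$(1-f)\log\binom nj\le(2-f)j\log\frac1f$. Thus
\[
2j\log\tfrac1f\ge(1-f)(1+f_0/2)(H-3L).
\]
Altogether \eqref{gap} is at least
$(1-f)[f_0H/4+d(\frac12\log Z-C)]\ge c\Delta_J$.

Suppose $f<f_0$. Since $|\theta-t|\le1-\theta+1/\zeta$ and
$j|\mu|^2=df\zeta$, Eq.~\eqref{lin} gives
\[
|(\theta-t)\,\bar y\cdot E_J|\le(1-\theta)(0.9H+0.49\,df\zeta)+fd .
\]
From $\psi^*\ge\theta^2/2+\theta^3/3$ we get
$\theta^2\le2(1-0.4\theta)\psi^*$. The inequality of arithmetic and
geometric means then gives
\[
\tau\theta\sqrt{dH}\le0.48\,d\psi^*+1.045(1-0.4\theta)H,\qquad
C\theta\sqrt{dL}\le0.01\,d\psi^*+O(L).
\]
Insert these bounds and Lemma \ref{one} ii) in \eqref{gap}. The multiple
of $H$ subtracted is
$0.9(1-\theta)+\tau\theta+1.045(1-0.4\theta)\le1.95$. Also
$H\le1.01j\log\frac1f+3L$. Hence \eqref{gap} is at least
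\[
0.03H+0.009\,d\log(1+f\zeta)-fd\,[1+\log(1+\zeta)]-CL .
\]
The ratio $f/\log(1+f\zeta)$ increases with $f$, so for large $Z$ we have
$f[1+\log(1+\zeta)]\le2f_0\log(1+f\zeta)$. Finally
$d\log(1+f\zeta)\ge\frac12\min(d,j|\mu|^2)$, which is much larger than
$L$.
\end{proof}

\paragraph{Cores with a few foreign objects.}

\begin{lemma}\label{foreign}
Let $B=J\cup F$, where $J$ is a core of $A$ and $F$ is nonempty and
disjoint from $A$. Suppose that $\rho=k/b$ is at most $\delta$ if $A$ is
strong, and at most $\delta_2$ if $A$ is weak. Then $\Phi(B)<\pi(B)$.
\end{lemma}

\begin{proof}
Symbols without an index refer to $A$. Let $\Lambda=ka+a(F)+\Delta_J$.
Call a quantity {\em negligible} if it is at most
$C(\sqrt\delta+Z^{-1/2})\Lambda$ for strong $A$, or at most
$C\sqrt{\delta_2/\delta_1}\,\Lambda$ for weak $A$. With $z'=\max(z_J,0)$,
expanding $|M_B|^2$ gives $z_B\le z'+e_1+e_2$, where
\[
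de_1=2(1-\rho)\,\bar y\cdot M_F-\rho dz',\qquad
de_2=2|E_J\cdot M_F|/b+\rho d\max(z_F,0).
\]
Put $\theta=\psi'(z'+e_1)$. By convexity and \eqref{psi},
\begin{equation}\label{add}
G(B)-G(J)\le\tfrac d2[\theta e_1+\theta e_2+\psi(e_2)].
\end{equation}
Lemma \ref{single} gives $|w\cdot M_F|\le2ka$, so
$|\bar y\cdot M_F|\le4\rho df\zeta$ and $e_1\le f\zeta$. From
\eqref{psi}, \eqref{basic} and \eqref{crude} we get $d\theta^2\le CT$,
where $T=\min(d,ja)$.

We first treat $e_2$. The vectors $E_J$ and $M_F$ are independent, and
$|M_F|^2\le Ck(d+a(F))$ by \eqref{crude}. Apply \eqref{tails} with
$H=H_J+2kL$, which allows a union bound over $(J,F)$, and apply
\eqref{crude} to $z_F$. With $H'=(1-f)(H_J+2kL)+\rho a(F)$, this gives
$de_2\le C\sqrt{d\rho H'}+C\sqrt{\rho a(F)H'}$. Hence
\[
d[\theta e_2+\psi(e_2)]\le
C\big[\sqrt{\rho TH'}+\sqrt{\rho a(F)H'}+\rho H'\big].
\]
For weak $A$ we have $H'\le(\delta_2/\delta_1)\Lambda$ and
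$\rho T\le ka$. For strong $A$ we have $H'\le\Lambda$, while
$\rho T\le2\delta\Delta_J$ if $f<\frac12$ and
$\rho T\le2kd/n\le Cka/Z$ if $f\ge\frac12$. So the terms of \eqref{add}
containing $e_2$ are negligible.

Next we show that
\begin{equation}\label{mainterm}
\theta de_1/2\le w\cdot M_F-ka/2+\text{negligible}.
\end{equation}
There are three cases, and in the last two $A$ is strong.

{\em i)} $f\ge\frac12$. Then $z'=(1+o(1))f\zeta$, so
$\rho dz'=(1-\rho+o(1))k|\mu|^2$. Moreover $\theta/t$ is
$1+O(\delta_2)$ for weak $A$ and $1+O(1/Z)$ for strong $A$. This gives
\eqref{mainterm}.

{\em ii)} $f<\frac12$ and $f\zeta\le\delta^{-1/2}$. Then
$ka\le2\delta df\zeta\le4\sqrt\delta\,\Delta_J$ is itself negligible, and
the left side of \eqref{mainterm} is at most $Cka$.

{\em iii)} $f<\frac12$ and $f\zeta>\delta^{-1/2}$. By \eqref{lin},
$\bar y\cdot M_J\ge j|\mu|^2/4$. As $|\bar y|^2\le2|\mu|^2$, it follows
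that $1+z_J\ge f\zeta/32$. Hence $z'+e_1\ge f\zeta/40$ and
$\theta=1-O(\sqrt\delta)$. By \eqref{zJ}, \eqref{lin} and
$W_J\ge-d\ge-\sqrt\delta\,j|\mu|^2$,
\[
\rho dz'\ge\big(1-C\sqrt\delta-CZ^{-1/2}\big)k|\mu|^2
-C\sqrt{\rho\,kaH_J}.
\]
The last term is negligible because $H_J\le2\Delta_J$. This proves
\eqref{mainterm}.

Finally $2b\log b-2j\log j\le2k\log n+4k$, and $4k$ is negligible. Lemmas
\ref{single} and \ref{core} now give
\[
\Phi(B)-\pi(B)\le-c\Delta_J-\eps'(ka+a(F))+\text{negligible}<0 .
\qedhere
\]
\end{proof}

\paragraph{The remaining sets.}
Let $B$ be admissible and not covered by Lemmas \ref{core} and
\ref{foreign}. Then
\begin{equation}\label{rest}
\nu_s<1-\delta\ \text{ for every strong cell},\qquad
\min(\nu_s,f_s)<1-\delta_2\ \text{ for every other cell}.
\end{equation}

\begin{lemma}
Every admissible $B$ satisfying \eqref{rest} has $\Phi(B)<\pi(B)$.
\end{lemma}

\begin{proof}
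Let $B_0$ be the union of the heavy cells and $B_1=B\setminus B_0$. Put
$\phi=|B_1|/b$ and $\alpha=a(B)$. Since $b\to\infty$, $L=o(\alpha)$. We
bound the probability that $\Phi(B)\ge\pi(B)$ and then sum over $B$.

{\em Reduction to a quadratic form.} Suppose that
$G(B)\ge Q:=\pi(B)-2b\log b$, and note that $Q\le C\alpha$. Round
$\max(Q,0)$ down to a multiple $Q'$ of $\alpha/N$. Let $z\ge0$ solve
$\frac d2\psi(z)=Q'$, and put $\theta=\psi'(z)$. Either $\theta=0$ or
$z_B\ge z$, so $\frac d2[\theta z_B-\psi^*(\theta)]\ge Q'$. By Lemma
\ref{price},
\begin{equation}\label{V}
\begin{split}
V&:=\frac{\theta|M_B|^2}{2b}+\frac d2\log(1-\theta)
-\sum_{B_1}\omega_i\cdot\xi_i\\
&\ge\sum_{B_1}\kappa_i+\sum_{\rm heavy}j_sp_s
+2\sum_sj_s\log\frac{n_s}b-o(\alpha).
\end{split}
\end{equation}
There are at most $CN2^b$ choices of $\theta$ and of the pairs
$(\kappa_i,\omega_i)$. Fix one, and condition on the objects outside
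$B_1$. They determine the $\omega_i$ and the vector
\[
P=M_{B_0}+\mu_{B_1}-\frac\tau2\sum_{B_1}\omega_i .
\]
Write $e^{\theta|M_B|^2/4b}=\E_he^{h\cdot M_B/2}$, where $h$ is a centred
Gaussian vector with covariance $(2\theta/b)I$. Apply \eqref{subg} and
integrate over $h$. With $\lambda=(1-\theta\tau\phi/2)^{-1}\le2+o(1)$, the
result is
\begin{equation}\label{mgf}
2\log\E e^{V/2}\le\frac\tau4\sum_{B_1}|\omega_i|^2
+\frac{\lambda\theta|P|^2}{2b}+\frac d2\log(1-\theta)+d\log\lambda .
\end{equation}

{\em The norm of $P$.} Write $P=\mu_{B_0}+\Xi_{B_0}+P_S+P_W$, where $P_S$
collects the strong cells and $P_W$ the light ones. Let $X_0$ and $X_1$
be the sums of $\nu_sf_s\zeta_s$ over the heavy and the light cells.
Replacing each $w_s^J$ by $w_s$ changes $P_W$ by at most
$\sqrt{2\beta b\alpha}$ in norm. Thus \eqref{orth} gives
\[
\frac{|\mu_{B_0}+P_S|^2}b\le dX_0
+\frac14\sum_{\rm strong}\nu_sj_s|\mu_s|^2+o(\alpha),\qquad
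\frac{|P_W|^2}b\le CdX_1+C\beta\alpha .
\]
Let $H_0=\sum_{\rm heavy}H_{J_s}$, which is $o(\alpha)$ by the choice of
$\beta$. The sum of $e^{-H_0}$ over all nonempty $B_0$ is $O(N^{-2})$. We
may therefore use \eqref{tails} with $H=H_0$ for $|\Xi_{B_0}|^2$, for
$\mu_{B_0}\cdot\Xi_{B_0}$ and for every $\mu_s\cdot\Xi_{B_0}$. Since
$X_0\le(1-\phi)Z$, this gives
\[
\frac{|\Xi_{B_0}|^2+2(\mu_{B_0}+P_S)\cdot\Xi_{B_0}}b
\le(1-\phi)\,d\,(1+e_0)+o(\alpha),\qquad e_0=C\sqrt{ZH_0/d}.
\]
The vectors $P_W$ and $\Xi_{B_0}$ are independent, so \eqref{tails} with
$H=4bL$ gives $|P_W\cdot\Xi_{B_0}|\le C|P_W|\sqrt{b\alpha}$. Bound the
cross terms containing $P_W$ by
$2xy\le\beta^{1/4}x^2+\beta^{-1/4}y^2$, with $y=|P_W|$. With
$\tilde z_s=(1+\beta^{1/4})f_s\zeta_s+e_0$, we obtain
\begin{equation}\label{P}
\frac{|P|^2}b\le d\sum_{\rm heavy}\nu_s(1+\tilde z_s)
+\frac14\sum_{\rm strong}\nu_sj_s|\mu_s|^2+C\beta^{-1/4}dX_1+o(\alpha).
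\end{equation}
The inequalities \eqref{P} and \eqref{quarter} involve only objects
outside $B_1$, so we may assume them when using \eqref{mgf}.

{\em Elimination of $\theta$.} For each heavy cell, \eqref{legendre}
gives $\theta(1+\tilde z_s)+\log(1-\theta)\le\psi(\tilde z_s)$. Use this
in \eqref{mgf} with weight $d\lambda\nu_s/2$. The logarithmic terms left
over are
\[
\tfrac d2\big[\lambda\phi(1-\theta\tau/2)\log(1-\theta)+2\log\lambda\big]
\le C\theta\phi\sqrt{dL}-d\theta^2\phi^2/8 .
\]
Here we used $\log(1-\theta)\le-\theta/(1-\theta/2)$, $\tau-1=O(\chi)$
and
\[
2\log\lambda\le\lambda-1/\lambda
=\lambda\theta\tau\phi(1-\theta\tau\phi/4).
\]
Add the light term $C\beta^{-1/4}d\theta X_1$, which vanishes if
$\phi=0$, and maximize over $\theta\phi$. The total is at most
$CL+C\beta^{-1/2}d(X_1/\phi)^2$. This is $o(\alpha)$, because Jensen's
inequality gives
\[
d(X_1/\phi)^2\le\sum_{\rm light}df_s^2\zeta_s^2
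=\sum_{\rm light}f_s(1+\zeta_s)j_sa_s\le\beta(1+Z)\alpha .
\]
For a heavy cell, $\phi\le1-\nu_s$ gives
$\lambda\le(2+o(1))/(1+\nu_s)$. Also
$d\psi(\tilde z_s)\le d\psi(f_s\zeta_s)+o(\alpha)$, since $\sqrt\psi$ is
concave and $de_0^2=o(\alpha)$. Therefore
\[
2\log\E e^{V/2}\le\frac\tau4\sum_{B_1}|\omega_i|^2
+\frac14\sum_{\rm strong}\nu_sj_s|\mu_s|^2
+\sum_{\rm heavy}\frac{\nu_s}{1+\nu_s}\,d\psi(f_s\zeta_s)+o(\alpha).
\]
By Markov's inequality and \eqref{quarter}, the event \eqref{V} has
probability at most
\[
\exp\sum_sj_s\big[\log(b/n_s)-(\vartheta_s-o(1))\,a_s/2\big],
\]
where
\[
\vartheta_s=\begin{cases}
\frac14(1-\nu_s)-CZ^{-1/2}&\text{for strong cells},\\[2pt]
\frac14-CZ^{-1/2}&\text{for light cells},\\[2pt]
\frac14\Big[1-\dfrac{2\nu_s}{1+\nu_s}\,
\dfrac{\psi(f_s\zeta_s)}{f_s\psi(\zeta_s)}\Big]&\text{for heavy cells}.
\end{cases}
\]

{\em The sum over $B$.} The ratio $\psi(f\zeta)/(f\psi(\zeta))$ increases
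with $f$, is less than one for $f<1$, and tends to $f$ as $\zeta\to0$. It
is thus bounded away from one for $f\le1-\delta_2$ and $\zeta\le Z$. By
\eqref{rest}, all the $\vartheta_s$ exceed a fixed positive number. If
$\nu_s\le\eps'$, we have moreover $\vartheta_s\ge\frac14-\eps'$. Since
$N^2/m\ge K^2$, condition \eqref{cond} gives $a_s\ge(8+2\eps)\log K$, so
for these cells $\vartheta_sa_s/2\ge\log K+\eps a_s/50$.

Let $I$ be the set of clusters with $\nu_s>\eps'$, so that
$|I|\le1/\eps'$. We have shown that, for a fixed $\gamma>0$, the
probability that $B$ violates the lemma while the earlier events hold is
at most $CN(2b)^b\prod_{i\in B}q_i$, where
\[
q_i=\begin{cases}N^{-\gamma}/n_s,&i\in A_s,\ s\in I,\\
N^{-\gamma}/(Kn_s),&i\in A_s,\ s\notin I.\end{cases}
\]
For fixed $I$ we have $\sum_{i=1}^Nq_i\le(1+1/\eps')N^{-\gamma}$. The sum
of $\prod_Bq_i$ over all sets of size $b$ is at most $(\sum q_i)^b/b!$.
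The total probability is thus at most
\[
CN(N+1)^{1/\eps'}\sum_{b\ge m_0}
\big[2e(1+1/\eps')N^{-\gamma}\big]^b ,
\]
which tends to zero because $m_0\to\infty$.
\end{proof}

This proves \eqref{cert}, and with it Theorem \ref{upper}.

\section{Data clustering below the threshold}

We now prove Theorem \ref{lower}. As in Refs.~\cite{ABH,CY}, the obstacle
is a single object which fits another cluster better than its own. Here
the number of competing clusters also enters the exponent.

Write $a=dng^4/(1+ng^2)$. Adding independent noise to the data and
rescaling lowers $g$, so we may assume $a=(4-\eps)\log(NK)$. Then $a$ is
of order $L=o(d)$, and $g\to0$.

Declare $N_1=\lceil N^{1-\eps/20}\rceil$ objects {\em free} and give them
independent uniform labels $s_i$. The other objects are {\em anchors},
with fixed labels spread as evenly as possible. Let
$l=\lceil n/\min(\sqrt n,L)\rceil$, so that $l\to\infty$ and $l=o(n)$. A
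given cluster receives $l$ or more free objects with probability at most
$(eN_1/Kl)^l=o(1/N)$. So all sizes are $(1+o(1))n$ with probability
$1-o(1)$. Under this prior, the method most likely to be exactly right
maximizes the true likelihood over the free labels. It suffices to show
that, with probability $1-o(1)$, changing one free label increases this
likelihood.

Put $\theta=g^2/(1+ng^2)$, and let $w_s$ now denote $\theta$ times the
sum of the $x_i$ over the anchors of cluster $s$. The $w_s$ are
independent centred Gaussian vectors with covariance $(1+o(1))(a/d)I$.
With probability $1-o(1)$, all have $|w_s|^2=(1+o(1))a$, and their mutual
cosines are at most $3\chi$ in modulus.

Let $i$ be free. Let $X$ be the sum of the vectors of the
$n'=(1+o(1))n$ members of cluster $s$ other than $i$. If $i$ has label
$s$, the law of $x_i$ given the other objects is Gaussian with mean
$\theta'X$ and covariance $(1-a'/d)I$, where
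\[
\theta'=\frac{g^2}{1+(n'-1)g^2}=(1+o(1))\theta,\qquad
a'=dn'g^2\theta'=(1+o(1))a .
\]
The following estimates hold for all $i$ and $s$ with probability
$1-o(1)$, by Gaussian tail bounds. We have $|x_i|^2=(1+o(1))d$ and
$|\theta'X|^2=(1+o(1))a$. The free objects contribute a vector of squared
norm $o(a)$ to $\theta'X$, so
$\theta'X\cdot\epsilon_i=w_s\cdot\epsilon_i+o(L)=O(L)$. Since $g\to0$,
we also have $g\theta'X\cdot\eta_{s_i}=a\,\delta_{s,s_i}+o(L)$. The
logarithm of the conditional density of $x_i$, relative to the standard
Gaussian density, is therefore
\[
\theta'X\cdot x_i-a/2+o(L)
=w_s\cdot\epsilon_i+a\,\delta_{s,s_i}-a/2+o(L).
\]
So moving $i$ from $s_i$ to $s$ changes the log-likelihood by
$(w_s-w_{s_i})\cdot\epsilon_i-a+o(L)$.

Put $Y_s=w_s\cdot\epsilon_i/|w_s|$ and $x=(1+\eps/20)\sqrt a/2$. Some move
of $i$ increases the likelihood on the event
\[
\mathcal E_i=\Big\{-Y_{s_i}\in[x,x+1],\quad \max_{s\ne s_i}Y_s\ge x\Big\}.
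\]
Condition on the labels and the anchors. The events $\mathcal E_i$ are
then independent. The first requirement in $\mathcal E_i$ has probability
$N^{-o(1)}e^{-x^2/2}$. Given such a value of $Y_{s_i}$, the other $Y_s$
are Gaussian with means $o(x)$, variances $1-o(1)$ and correlations at
most some positive $r=o(1)$. By Slepian's inequality, after
standardization their maximum stochastically dominates that of
$\sqrt r\,Y'_0+\sqrt{1-r}\,Y'_s$, where the $Y'$ are independent standard
Gaussians. Restricting to $Y'_0\ge0$, the second requirement has
conditional probability at least $N^{-o(1)}\min(1,Ke^{-x^2/2})$. Since
$x^2\le(1-\eps/8)\log(NK)$ and $K\le N$,
\[
\mathbb P(\mathcal E_i)\ge N^{-o(1)}\min\big(e^{-x^2/2},Ke^{-x^2}\big)
\ge N^{-1+\eps/8-o(1)}.
\]
Hence $N_1\min_i\mathbb P(\mathcal E_i)\to\infty$, and some
$\mathcal E_i$ occurs with probability $1-o(1)$. \qed

\section{Applications and discussion}

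Consider first two clusters of size $N/2$ with $g=1/2$ and
$D=\lceil\log^2N\rceil$. Each has $\sigma_A^2\to3/4$ in probability. By
Proposition \ref{split}, the maximum of $\mathcal L_c$ is wrong with
probability tending to one, although the signal is far above the
threshold. By Theorem \ref{upper}, the maximum of $\mathcal F$ is right.

Next take $K$ nearly equal clusters with a common coupling. Near the
threshold $g\to0$, so Eq.~\eqref{model} is a Gaussian mixture with noise
variance close to one and squared distances between centres close to
$2Dg^2$. Solving $a=4\log(NK)$ gives, to first order,
\[
2Dg^2=4\left(1+\sqrt{1+\frac{KD}{N\log(NK)}}\,\right)\log(NK).
\]
With $\log N$ in place of $\log(NK)$, this is the cutoff which Chen and
Yang \cite{CY} proved for $K\le c\log N/\log\log N$. In the present model
their formula thus remains correct for all $K=N^{o(1)}$. For
$K=N^\kappa$ it underestimates the necessary signal $a$ by the factor
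$1+\kappa$. The bounds of Refs.~\cite{Bunea,EGV} have the right order in
this range, but do not determine the constant.

Theorem \ref{upper} concerns the global maximum of $\mathcal F$, and its
proof also gives a way to compute it. Let $\bar n$ be any upper bound on
the cluster sizes. Introduce a variable $X_B\ge0$ for each set with
$m_0\le b\le\bar n$, and maximize $\sum\Phi(B)X_B$ subject to
$\sum_{B\ni i}X_B=1$ for all $i$. By \eqref{cert}, the true structure is
the unique solution of this linear program. Its size is $N^{O(\bar n)}$,
which is quasi-polynomial for clusters of polylogarithmic size. We do not
claim a polynomial time algorithm, and Ref.~\cite{EGV} gives evidence
that for many large clusters in high dimension none reaches the
threshold. The annealing, single move and merging algorithms of
Ref.~\cite{GM02} can be run on $\mathcal F$, since it uses the same sums
of Pearson's coefficients, but we prove nothing about their output.

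The results are asymptotic, and the constants in the proof are too large
to give a guarantee at practical sample sizes. They assume independent
cluster components $\eta_s$, $D\gg\log N$ and no true cluster smaller
than $\log\log N$. Refs.~\cite{EGV,CY} allow arbitrary centres, and the
method of Ref.~\cite{CY} runs in polynomial time in its range of $K$.
Finally, condition \eqref{cond} is sharp in the worst case over
structures whose smallest cluster has size about $m$. A particular
unbalanced structure may be recoverable with less signal.

\section{Conclusions}

The likelihood of Giada and Marsili breaks up clusters which are large
compared with the number of features. Linearizing one of its terms and
adding $2\sum_sn_s\log n_s$ removes this defect and introduces nothing to
tune. The maximum of the resulting score gives the number of clusters and
the label of every object as soon as each cluster has signal at least
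$(4+\eps)\log(N^2/m)$, and no method can lower the constant 4. It remains
open to find the threshold when $D$ is proportional to $\log N$, and to
decide when local algorithms reach the maximum.

\end{document}
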